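# Lowest Energy Density of Self-Interacting, Non-Minimally Coupled Scalar Fields

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We find the lowest time-averaged energy density that an observer can measure in classical $\lambda\Phi^4$ theory coupled to curvature through $\xi R\Phi^2$. For $\lambda>0$, a bound independent of the field amplitude exists exactly when $-1/4\le\xi<1/8$. In any spatially flat Friedmann-Robertson-Walker background, and for short averaging times in any globally hyperbolic spacetime, the optimal bound is the minimum of a one-dimensional effective energy with quartic coupling $(1-8\xi)\lambda$. For $\xi>1/8$, which includes conformal coupling, smooth finite-energy solutions in flat Friedmann backgrounds hold the density on a worldline below any negative level for any length of time.

## I. Introduction

A scalar field coupled directly to the curvature can have negative energy density even classically. Such fields can support wormholes [1], raise difficulties for the second law [2], and fall outside the usual singularity and positive energy theorems. For minimally coupled free quantum fields, the size and duration of negative energy are limited by inequalities that hold in every state [3]. It is natural to ask whether self-interaction imposes a similar limit on the non-minimally coupled field. Hochberg and Kephart [4] studied the energy of this field in Friedmann-Robertson-Walker (FRW) spacetimes. They diagonalized its quadratic part and read off an effective flat space theory with coupling $\lambda_{\rm eff}=(1-8\xi)\lambda$, which they argued is unstable for $\xi>1/8$.

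In this paper we determine the lowest energy density over all solutions of the nonlinear field equation. Averaged over space, the energy contains no shift of $\lambda$ and is bounded below for every $\xi$. Averaged along a worldline, it is governed by $\lambda_{\rm eff}$. Our main result, Eq. (19), is that its infimum *equals* that of an effective theory in one dimension. This gives the optimal energy inequality and the exact range of $\xi$ in which one exists. The lower bound is elementary. The work lies in showing that smooth global solutions come arbitrarily close to any prescribed field and gradient along the worldline.

Several earlier results bear on this problem. The correct quadratic spectrum in FRW is known [5], and it differs from the one in [4]. The closest work is that of Fewster and Osterbrink [6], who bounded worldline averages for $0\le\xi\le1/4$ in terms of the field amplitude. They noted that their bound survives for potentials with $U-2\xi\Phi U'\ge0$, which for a quartic potential means $\xi\le1/8$. They did not consider whether this condition is necessary or the bound optimal. Later bounds, classical [7] and quantum [8], also depend on the size of the field. Ours do not.

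Our construction uses nonlinear geometric optics, in particular its diffractive scaling and the creation of a mean field by oscillations [9]. High-frequency waves have been used to imitate a prescribed source in general relativity [10]. The ideas of adding waves one at a time at ever higher frequency, and of using sharply peaked profiles, come from convex integration [11].

## II. Energy and Effective Coupling

We use signature $(-+++)$, with $R=12H^2$ in de Sitter space. Spacetime is smooth, four-dimensional and globally hyperbolic, so it is a product $\mathbb R\times\Sigma$ with spacelike Cauchy surfaces of constant $t$ [12]. The real field obeys

$$P(\Phi)\equiv\Box\Phi-(m^2+\xi R)\Phi-\tfrac{\lambda}{2}\Phi^3=0, \tag{1}$$

where $\lambda>0$, and $m^2$ and $\xi$ are any real numbers. With $U=\frac12m^2\Phi^2+\frac\lambda8\Phi^4$, its stress tensor is

$$T_{\mu\nu}=\nabla_\mu\Phi\nabla_\nu\Phi-g_{\mu\nu}\left(\tfrac12(\nabla\Phi)^2+U\right)+\xi\left(G_{\mu\nu}+g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu\right)\Phi^2 . \tag{2}$$

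A *global solution* is one that is smooth on the whole spacetime and has compactly supported Cauchy data. All smooth compactly supported data give such a solution [13]. We write $x_-=\max(-x,0)$.

*Averages over space.* For comoving observers in spatially flat FRW, with $D$ the physical spatial gradient, (2) gives the energy density

$$\rho=\tfrac12(\partial_t\Phi+6\xi H\Phi)^2+\tfrac12|D\Phi|^2+\tfrac12m_V^2\Phi^2+\tfrac\lambda8\Phi^4-\xi D^2\Phi^2 , \tag{3}$$

where $m_V^2=m^2+6\xi(1-6\xi)H^2$. The shift of the momentum is a canonical transformation, so the quadratic spectrum is $E_k^2=k^2/a^2+m_V^2$, as in [5]. The quartic coupling is unchanged [14]. Integrating against a compactly supported spatial weight $w\geq0$, and minimizing over $\Phi^2$ at each point, gives

$$\int w\rho\,dV\ \ge\ -\frac1{2\lambda}\int_{w>0}\frac{(w\,m_V^2-2\xi D^2w)_-^2}{w}\,dV . \tag{4}$$

This is finite for every $\xi$ when $w$ is the fourth power of a smooth function.

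*Averages along a worldline.* Return to a general spacetime. Let $\gamma$ be a smooth timelike curve with proper time $\tau$, velocity $V$ and acceleration $\alpha$, and put $\rho=T_{\mu\nu}V^\mu V^\nu$. Let $\psi(\tau)$ be the value of $\Phi$ on $\gamma$, and $\chi(\tau)$ the part of its gradient orthogonal to $V$. Dots denote $d/d\tau$. On $\gamma$ we have

$$\Box\Phi^2=-2\dot\psi^2+2|\chi|^2+2(m^2+\xi R)\psi^2+\lambda\psi^4,\qquad V^\mu V^\nu\nabla_\mu\nabla_\nu\Phi^2=\frac{d^2\psi^2}{d\tau^2}-2\psi\,\alpha\cdot\chi ,$$

where (1) was used in the first relation. Hence

$$\rho=\tfrac12(1+4\xi)\dot\psi^2+\tfrac12(1-4\xi)|\chi|^2+2\xi\psi\,\alpha\cdot\chi+\tfrac12m_0^2\psi^2+\tfrac18\lambda_{\rm eff}\psi^4-\xi\frac{d^2\psi^2}{d\tau^2}, \tag{5}$$

with

$$\lambda_{\rm eff}=(1-8\xi)\lambda,\qquad m_0^2=(1-4\xi)m^2+2\xi G_{\mu\nu}V^\mu V^\nu-4\xi^2R .$$

For $\xi<1/4$, the terms in $\chi$ are least at $\chi=-2\xi\psi\alpha/(1-4\xi)$. This choice replaces $m_0^2$ by

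$$m_{\rm eff}^2=m_0^2-\frac{4\xi^2|\alpha|^2}{1-4\xi}. \tag{6}$$

A *weight* is a nonzero $C^2$ function $w(\tau)\ge0$ of compact support with $\int_{w>0}\ddot w^2/w<\infty$ [15]. The fourth power of a compactly supported $C^2$ function is an example. The quantity we want is

$$\mathcal B[w]=\inf_{\Phi}\int w\rho\,d\tau ,$$

the infimum being over all global solutions. Integrating (5) by parts shows that, for $\xi<1/4$,

$$\mathcal B[w]\ \ge\ \inf_\psi I_w[\psi], \tag{7}$$

where $\psi$ ranges over all smooth functions and

$$I_w[\psi]=\int d\tau\left[\tfrac12(1+4\xi)w\dot\psi^2+\tfrac12\left(w\,m_{\rm eff}^2-2\xi\ddot w\right)\psi^2+\tfrac18\lambda_{\rm eff}\,w\psi^4\right]. \tag{8}$$

If $-1/4\le\xi<1/8$, we may drop the kinetic term and minimize pointwise. Every solution, in every spacetime, therefore obeys

$$\int w\rho\,d\tau\ \ge\ -\frac1{2\lambda_{\rm eff}}\int_{w>0}\frac{(w\,m_{\rm eff}^2-2\xi\ddot w)_-^2}{w}\,d\tau . \tag{9}$$

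*Prescribing the field.* To reverse (7) we must realize given $\psi$ and $\chi$ by global solutions. Local solutions do not suffice, since those of large amplitude can become singular a short distance from $\gamma$.

Fix a slab $\Omega=[t_0,t_1]\times\Sigma$ and a compact set $\Gamma\subset\Omega$. Let $\|\phi\|_{k,\Gamma}$ be the maximum over $\Gamma$ of all derivatives of $\phi$, in all directions, up to order $k$. We assume:

**(V)** Every point of $\Omega\setminus\Gamma$ close enough to $\Gamma$ lies on a null geodesic that, within $\Omega$, misses $\Gamma$ and has no pair of conjugate points.

> **Approximation theorem.** Assume (V). Let $\phi$ be smooth near $\Gamma$, and let $P(\phi)$ vanish to infinite order on $\Gamma$. Then for every $k$ there are global solutions $\Phi$ with $\|\Phi-\phi\|_{k,\Gamma}$ arbitrarily small.

We shall cut $\phi$ off, which makes it a solution with a source, and then cancel the source with beams that pass by $\Gamma$. Let $\mathcal D$ be the space of real smooth functions on $\Omega$ with compact support. They need not vanish on the two faces of the slab. Convergence in $\mathcal D$ means uniform convergence of all derivatives, with supports in one compact set.

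*Step 1: correcting a small error.* Write $P_q(\phi)=P(\phi)-q\phi$. For each $k$ there is an integer $k'$ with the following property. Let $0<h\le1$, and let $q,\phi,r\in\mathcal D$ be supported in a compact set $K$, with

$$\|q\|_{C^j}\le C_j,\qquad\|\phi\|_{C^j}\le C_jh^{-j}\qquad(j\le k').$$

Then there is a constant $C$, depending on $K$, $k$ and the $C_j$ but not on $h$, such that whenever $\eta\equiv Ch^{-k'}\|r\|_{C^{k'}}\le1$, some $v\in\mathcal D$ satisfies

$$P_q(\phi+v)=P_q(\phi)+r,\qquad\|v\|_{C^k}\le\eta . \tag{10}$$

To see this, solve

$$\Box v=\left(m^2+\xi R+q+\tfrac{3\lambda}2\phi^2\right)v+\tfrac{3\lambda}2\phi v^2+\tfrac\lambda2v^3+r$$

with zero data at $t_0$. The solution is supported in the causal future of $K$, whose intersection with $\Omega$ is compact. Using Sobolev norms on the slices, put

$$\mathcal E(t)=\sum_{j=0}^{k+1}h^j\left(\|v\|_{H^{j+1}}+\|\partial_tv\|_{H^j}\right).$$

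The energy inequality for $\Box$ bounds the $j$th bracket by $C\int_{t_0}^t\|\Box v\|_{H^j}dt'$. As long as $|v|\le1$, the Leibniz rule and Moser's inequality $\|v^l\|_{H^j}\le C\|v\|_\infty^{l-1}\|v\|_{H^j}$ give

$$\sum_jh^j\|\Box v\|_{H^j}\le C\left(\mathcal E+\|r\|_{C^{k+1}}\right).$$

By Gronwall's lemma, $\mathcal E\le C\|r\|_{C^{k+1}}$. Sobolev embedding then bounds $k$ spatial derivatives of $v$, and $k-1$ of $\partial_tv$, by $Ch^{-k-1}\|r\|_{C^{k+1}}$. If this is small, $|v|$ never reaches $1$, so the solution continues across the slab [16]. The remaining time derivatives follow from the equation, each at the cost of a fixed power of $h^{-1}$. This proves (10).

*Step 2: removable sources.* Call $Q\in\mathcal D$ *removable* if, for every $\phi\in\mathcal D$ and every $k$, there are $\tilde\phi\in\mathcal D$ with

$$P(\tilde\phi)=P(\phi)-Q$$

and $\|\tilde\phi-\phi\|_{k,\Gamma}$ arbitrarily small.

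Finite sums of removable sources are removable, since we can remove them in turn. Limits in $\mathcal D$ are removable too. If $Q_n\to Q$, we apply (10) with $h=1$, $q=0$ and $r=Q_n-Q$ for a large $n$, and then remove $Q_n$.

*Step 3: coordinates for a beam.* Let $\sigma$ be a null geodesic as in (V). Absence of conjugate points is an open condition, so it persists a little beyond the slab. Take a short timelike curve $\beta(u)$ through a point of $\sigma$ just to the past of $\Omega$. Consider the family of null geodesics

$$x(u,y,z,s)=\exp_{\beta(u)}\big(s\,\ell(u,y,z)\big),\qquad g(\ell,\beta')=1,$$

where $\ell$ is future null, $\beta$ is past-directed, and $y,z$ label directions near that of $\sigma$.

The products of $\partial_sx$ with the Jacobi fields $\partial_ux,\partial_yx,\partial_zx$ are constant in $s$, and equal $1,0,0$. Since there are no conjugate points, $\partial_yx,\partial_zx,\partial_sx$ are independent. Thus $(u,y,z,s)$ are coordinates on an open set $W$ containing $\sigma\cap\Omega$. We take $W$ disjoint from $\Gamma$ and of the form $B\times(s_-,s_+)$, with $B$ a small ball in $(u,y,z)$ and every ray crossing the whole slab. In $W$,

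$$\nabla u=\partial_s,\qquad(\nabla u)^2=0,\qquad\nabla u\cdot\nabla y=0,\qquad\kappa\equiv(\nabla y)^2>0 . \tag{11}$$

The last relation holds because $\nabla y$ is orthogonal to the null vector $\nabla u$ and not parallel to it.

Choose functions $b>0$ and $S$ on $W$ with

$$2\partial_sb+(\Box u)b=0,\qquad\partial_sS=\kappa . \tag{12}$$

Then $(u,y,z,S)$ are also coordinates. After shrinking $W$ and adding a constant to $S$, we have $0<S<S_1$ for some finite $S_1$.

*Step 4: the mean effect of a beam.* A *profile* is a real finite sum

$$X(x,\theta,Y)=\sum X_{nj}(x)\,e^{i(n\theta+jY)},\qquad n\in\mathbb Z,\quad j\in\mathbb R .$$

Its mean is $\langle X\rangle=X_{00}\in\mathcal D$, and we write $X^*=X-\langle X\rangle$. The coefficients of $X^*$ must be supported on the rays over a fixed compact subset of $B$. Substituting $\theta=u/\epsilon^2$ and $Y=y/\epsilon$ turns $X$ into a function $X^\epsilon\in\mathcal D$. By (11),

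$$P(X^\epsilon)=\left[\epsilon^{-2}\mathcal LX+\epsilon^{-1}\mathcal KX+P(X)\right]^\epsilon, \tag{13}$$

where $P$ on the right acts at fixed $\theta,Y$, and

$$\mathcal L=(2\partial_s+\Box u)\partial_\theta+\kappa\,\partial_Y^2,\qquad\mathcal K=(2\nabla y\cdot\nabla+\Box y)\partial_Y .$$

Both operators annihilate means and produce profiles of zero mean.

The equation $\mathcal LX^*=f$ can be solved for any profile $f$ of zero mean. A mode with $n\ne0$ obeys a linear ordinary differential equation along the rays, which we solve with zero data at $t_0$. A mode with $n=0$ and $j\ne0$ is found by dividing by $-j^2\kappa$. Both operations respect the support condition.

Now let $\Psi$ be a profile with $\langle\Psi\rangle=0$ and $\mathcal L\Psi=0$, and let $\phi\in\mathcal D$. We claim that there are $\tilde\phi\in\mathcal D$, arbitrarily close to $\phi$ in $\|\cdot\|_{k,\Gamma}$, with

$$P(\tilde\phi)=F_0\equiv P(\phi)-\tfrac{3\lambda}2\langle\Psi^2\rangle\phi-\tfrac\lambda2\langle\Psi^3\rangle . \tag{14}$$

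Put $X=\sum_{l=0}^L\epsilon^lX_l$ with $X_0=\phi+\Psi$. Let $P_l$ denote the coefficient of $\epsilon^l$ in $P(X)$, with $P_{-1}=0$. Then $\mathcal LX_0=0$ and $\langle P_0\rangle=F_0$. For $l=1,\dots,L$ in turn, determine first $X_l^*$ and then $\langle X_l\rangle$ from

$$\mathcal LX_l^*=-\mathcal KX_{l-1}-P_{l-2}^*,\qquad\langle P_l\rangle=0 .$$

The first equation is solvable as just explained. The second is a linear wave equation,

$$\left(\Box-m^2-\xi R-\tfrac{3\lambda}2\langle X_0^2\rangle\right)\langle X_l\rangle=\text{a known element of }\mathcal D,$$

which we solve with zero data at $t_0$.

By construction, the bracket in (13) equals $F_0$ up to terms of order $\epsilon^{L-1}$. Each derivative costs at most $\epsilon^{-2}$, so

$$\|X^\epsilon\|_{C^j}=O(\epsilon^{-2j}),\qquad\|F_0-P(X^\epsilon)\|_{C^{k'}}=O(\epsilon^{L-1-2k'}).$$

Take $L=4k'+2$ and apply (10) with $h=\epsilon^2$ and $q=0$. We obtain an exact solution $\tilde\phi=X^\epsilon+v$ of (14), with $\|v\|_{C^k}=O(\epsilon)$. Near $\Gamma$ all oscillating terms vanish, and $X^\epsilon=\phi+\sum_{l\ge1}\epsilon^l\langle X_l\rangle$. Letting $\epsilon\to0$ proves the claim.

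*Step 5: a beam can cancel any source within it.* We now choose $\Psi$ so that its mean square is small while its mean cube varies along the rays as we please. For $n>0$ let

$$e_{n,j}=\exp i\left(n\theta+jY-\frac{j^2S}{2n}\right).$$

By (12), $\mathcal L(c\,b\,e_{n,j})=0$ for every function $c(u,y,z)$.

Fix $\nu>0$, a complex $c\in C_c^\infty(B)$, and a real $\zeta\in C_c^\infty(B)$ equal to $1$ on the support of $c$. For a large integer $d$, put $j=d\sqrt\nu$ and

$$\Psi=d^{-2/3}\,b\,{\rm Re}\,Z,\qquad Z=\zeta\sum_{n=d^2}^{d^2+d-1}(e_{n,j}+e_{n,-j})+\bar c\sum_{n=2d^2}^{2d^2+2d-2}e_{n,0}. \tag{15}$$

The modes are distinct, so

$$\langle\Psi^2\rangle=\tfrac12d^{-4/3}b^2\left(2d\,\zeta^2+(2d-1)|c|^2\right)\longrightarrow0\quad\text{in }\mathcal D . \tag{16}$$

All the $n$ are positive, so $\langle({\rm Re}\,Z)^3\rangle=\frac34{\rm Re}\langle Z^2\bar Z\rangle$. A relation $n_1+n_2=n_3$ requires $n_1,n_2$ in the lower band and $n_3$ in the upper one. The two lower modes must then have opposite $j$, which can happen in two ways. Every pair $n_1,n_2$ in the lower band contributes, and so

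$$\langle\Psi^3\rangle=\tfrac32b^3\,{\rm Re}\left[c\left(\frac1d\sum_{n=d^2}^{d^2+d-1}e^{-i\nu Sd^2/2n}\right)^{2}\right]\longrightarrow\tfrac32b^3\,{\rm Re}\left(c\,e^{-i\nu S}\right)\quad\text{in }\mathcal D , \tag{17}$$

because $|d^2/n-1|\le1/d$.

It follows that

$$Q=\tfrac{3\lambda}4\,b^3\,{\rm Re}\left(c\,e^{-i\nu S}\right) \tag{18}$$

is removable. Indeed, given $\phi$, set $q=\frac{3\lambda}2\langle\Psi^2\rangle$ and $r=q\phi+\frac\lambda2\langle\Psi^3\rangle-Q$. By (16) and (17), both tend to zero in $\mathcal D$ as $d\to\infty$. For large $d$, (10) with $h=1$ gives a function $\phi'$ close to $\phi$ in $C^k$, with

$$P(\phi')-q\phi'-\tfrac\lambda2\langle\Psi^3\rangle=P(\phi)-Q .$$

Now fix $d$ and apply (14) to $\phi'$.

More generally, let $Q$ be the restriction to $\Omega$ of any function in $C_c^\infty(W)$. Extended by zero, $Q/b^3$ is smooth and compactly supported in $B\times(0,S_1)$. Its Fourier sine series in $S$ converges with all derivatives. Hence $Q$ is a limit in $\mathcal D$ of finite sums of sources (18), and it is removable by Step 2.

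*Step 6: conclusion of the proof.* Multiply the $\phi$ of the theorem by a cutoff that equals $1$ near $\Gamma$ and is supported in the neighborhood given by (V). Then $F=P(\phi)$ belongs to $\mathcal D$ and vanishes to infinite order on $\Gamma$.

Choose cutoffs $\zeta_n$ equal to $1$ near $\Gamma$, supported within distance $1/n$ of it, and with $j$th derivatives $O(n^j)$. Taylor's theorem gives $(1-\zeta_n)F\to F$ in $\mathcal D$. By (V) and a partition of unity, each $(1-\zeta_n)F$ is a finite sum of sources of the kind treated in Step 5. Thus $F$ is removable.

Removing it gives $\Phi\in\mathcal D$ with $P(\Phi)=0$ and $\|\Phi-\phi\|_{k,\Gamma}$ as small as we wish. This extends to a global solution [13], and the theorem is proved.

*The lowest energy density.* Let $\Gamma$ now be a compact segment of $\gamma$ containing the support of $w$. We assume:

**(C)** $\Gamma$ lies in the interior of a slab in which no null geodesic meeting $\Gamma$ has a pair of conjugate points.

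Conjugate points on null geodesics are conformally invariant. So (C) holds for *every* segment of every worldline in flat or open FRW, whatever the scale factor. In a general spacetime it holds for all short enough segments around any given point, since in a thin slab the geodesics concerned stay in a convex normal neighborhood.

Condition (C) implies (V). By compactness, it persists for null geodesics through points $x_0$ near $\Gamma$. Within the slab, the light cone of such an $x_0\notin\Gamma$ is an immersed null hypersurface away from its vertex. It is therefore transverse to the timelike curve $\gamma$. The intersections are isolated, so only countably many rays through $x_0$ meet $\Gamma$.

Next, any smooth $\psi$ and $\chi$ belong to a function $\phi$ to which the theorem applies. In Fermi coordinates $(\tau,x^1,x^2,x^3)$ about $\gamma$, the surface $x^1=0$ is non-characteristic near $\Gamma$. On it prescribe

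$$\phi=\psi+\chi_2x^2+\chi_3x^3,\qquad\partial_1\phi=\chi_1 .$$

Equation (1) and its derivatives determine all higher $\partial_1^n\phi$ on the surface recursively. Borel's lemma [16] supplies a smooth $\phi$ with this Taylor series, and $P(\phi)$ vanishes to infinite order on $\Gamma$.

Apply the theorem with $k=2$. It shows that, for arbitrary smooth $\psi$ and $\chi$, the right side of (5) is a uniform limit on $\Gamma$ of energy densities of global solutions. Taking the minimizing $\chi$ reverses (7), and we arrive at our main result.

> **Theorem.** Under (C), for every $\xi<1/4$ and every weight $w$,
> $$\mathcal B[w]=\inf_\psi I_w[\psi]. \tag{19}$$
> Along any worldline in any globally hyperbolic spacetime, $\mathcal B[w]$ is finite for all weights if and only if
> $$-\tfrac14\le\xi<\tfrac18 . \tag{20}$$

Sufficiency of (20) is the inequality (9). For necessity, we work on a segment satisfying (C) and distinguish three cases.

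* For $\xi>1/8$, take $\psi=A$ constant and $\chi=0$. Then (5) equals $\frac12m_0^2A^2+\frac18\lambda_{\rm eff}A^4$, which tends uniformly to $-\infty$ as $A\to\infty$. So there are global solutions with $\rho$ below any given level on all of $\Gamma$, and $\mathcal B[w]=-\infty$ for every weight.

* For $\xi<-1/4$, take $\psi=\cos\omega\tau$. Then $I_w=\frac14(1+4\xi)\omega^2\int w\,d\tau+o(\omega^2)$, and again $\mathcal B[w]=-\infty$ for every weight.

* For $\xi=1/8$, the functional $I_w$ is quadratic. Choose a smooth $f$ with $\int\ddot wf\,d\tau>0$ and put $\psi=1+\delta f$. The terms of $I_w$ without the mass sum to $-\frac\delta4\int\ddot wf\,d\tau+O(\delta^2)$, which is negative for small $\delta>0$. Now compress $w$ and $\psi$ in time by a factor $T$. These terms scale as $1/T$, while the mass term is $O(T)$. For small $T$ we have $I_w<0$, and scaling up $\psi$ gives $\mathcal B[w]=-\infty$.

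*Consequences.* Suppose that (20) holds and $m_{\rm eff}^2\ge0$. If $\rho\le-\rho_0<0$ throughout a proper time $T$, then (9), with $w=\cos^4(\pi\tau/T)$ on that interval, gives

$$\rho_0\le\frac{256\,\pi^4\xi^2}{(1-8\xi)\lambda\,T^4}. \tag{21}$$

This has the form of a quantum inequality, with $1/\lambda$ in place of $\hbar$. On a complete worldline, (9) also bounds $\int w(\tau/T)\rho\,d\tau$ below by a constant times $-T^{-3}$. The averaged weak energy condition therefore holds with no assumption on the growth of the field.

The optimal bound can sometimes be found in closed form. Take an inertial observer in Minkowski space, with $m=0$ and $0<\xi<1/8$. Put

$$\Delta=\sqrt{1-16\xi^2},\qquad p=\frac{1+4\xi+\Delta}{4\xi}>3,\qquad w=\cos^p\tau\quad(|\tau|\le\pi/2).$$

Substitution shows that $\psi_0=A\sec\tau$, with $\lambda_{\rm eff}A^2=1+4\xi-\Delta$, solves the Euler-Lagrange equation of (8). Writing $\psi=\psi_0f$ and integrating by parts, we find

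$$I_w[\psi]=\int w\left[\tfrac12(1+4\xi)\psi_0^2\dot f^2+\tfrac18\lambda_{\rm eff}\psi_0^4\left((f^2-1)^2-1\right)\right]d\tau .$$

The infimum is approached by taking $f=1$ and cutting it off near the endpoints, at a cost that vanishes because $p>3$. Hence

$$\mathcal B[w]=-\frac{(1+4\xi-\Delta)^2}{8(1-8\xi)\lambda}\int_{-\pi/2}^{\pi/2}\cos^{p-4}\tau\,d\tau . \tag{22}$$

Equation (19) also gives an exact form to the gravitationally induced symmetry breaking suggested in [4]. For a comoving observer in flat FRW,

$$m_{\rm eff}^2=(1-4\xi)m^2+6\xi H^2-4\xi^2R .$$

Within the range (20), the symmetric solution $\Phi=0$ minimizes the measured energy precisely when the quadratic part of (8) is nonnegative. In de Sitter space $m_{\rm eff}^2=(1-4\xi)m^2+6\xi(1-8\xi)H^2$ is constant, and for $w_T(\tau)=w(\tau/T)$,

$$\lim_{T\to\infty}\frac{\mathcal B[w_T]}{\int w_T\,d\tau}=-\frac{(m_{\rm eff}^2)_-^2}{2\lambda_{\rm eff}} . \tag{23}$$

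The lower estimate here is (9). The upper one follows by taking $\psi$ constant in (19).

For $\xi>1/8$ we can also say how wide the negative region may be. In Minkowski space with $m=0$, let $f''=f^3/2$, with $f(0)=1$ and $f'(0)=0$. Then $\phi=Af(\sqrt\lambda Ax^1)$ is a static local solution, with

$$\rho=\lambda A^4\left[\tfrac12(1-4\xi)f'^2+\tfrac18(1-8\xi)f^4\right].$$

The bracket is negative on a closed interval about the origin that depends only on $\xi$. A closed round tube about the $t$ axis, spanning the slab, satisfies (V): at any outside point, take a ray perpendicular to the radial direction.

The approximation theorem thus gives, for every $\rho_0>0$ and every duration, a global solution with $\rho<-\rho_0$ throughout a tube of radius $C_\xi(\lambda\rho_0)^{-1/4}$. By (4), this radius is the largest possible, up to the constant $C_\xi$.

Finally, the same reasoning applies to the combination $\rho+\frac12T^\mu{}_\mu$ that enters the strong energy condition. On solutions,

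$$T^\mu{}_\mu=(6\xi-1)\left[(\nabla\Phi)^2+(m^2+\xi R)\Phi^2+\tfrac\lambda2\Phi^4\right]-m^2\Phi^2 .$$

Adding half of this to (5) changes the mass term, and turns the coefficients of $\dot\psi^2$, $|\chi|^2$ and $\psi^4$ into $1-\xi$, $\xi$ and $(4\xi-1)\lambda/8$. The argument for (9) and the three cases above then show that its worldline averages are bounded below for all weights exactly when $1/4<\xi\le1$. This range is disjoint from (20).

## III. Conclusions

We have determined when a quartic self-interaction limits the negative energy of a non-minimally coupled scalar field, and by how much. The coupling $(1-8\xi)\lambda$ does not enter the total energy, but it controls the optimal bound on what a single observer measures. In the range (20), negative energy density is limited in size and duration, whatever the field amplitude. At conformal coupling there is no limit on its duration, although it is confined to thin tubes.

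These results are classical and treat the metric as fixed. The solutions that approach the bound contain waves of very high frequency, so back-reaction may restrict them. The equality (19) is proved only under (C), and long averaging times in spacetimes with null conjugate points remain open. The inequality (9) and the range (20) do not need that condition. It would be of interest to learn whether the threshold $\xi=1/8$ survives quantization.

---

[1]. C. Barceló and M. Visser, Class. Quantum Grav. **17**, 3843 (2000), gr-qc/0003025.

[2]. L.H. Ford and T.A. Roman, Phys. Rev. D **64**, 024023 (2001).

[3]. For a review, see E.-A. Kontou and K. Sanders, arXiv:2003.01815.

[4]. D. Hochberg and T.W. Kephart, *Energy Density of Non-Minimally Coupled Scalar Field Cosmologies*, VAND-TH-94-9; Phys. Rev. D **51**, 2687 (1995).

[5]. M. Castagnino and R. Ferraro, Phys. Rev. D **34**, 497 (1986); V.B. Bezerra, V.M. Mostepanenko and C. Romero, Int. J. Mod. Phys. D **7**, 249 (1998); Yu.V. Pavlov, gr-qc/0012082, Eq. (23). See also S.A. Fulling, Gen. Rel. Grav. **10**, 807 (1979).

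[6]. C.J. Fewster and L.W. Osterbrink, gr-qc/0606009, Theorem II.1 and Eq. (38). Integrating the on-shell energy density by parts along the worldline, as we do for (7), is their method.

[7]. P.J. Brown, C.J. Fewster and E.-A. Kontou, arXiv:1803.11094. For a recent application of averaged inequalities to this field, see E. Hafemann, E.-A. Kontou and J.A. Procter, arXiv:2612.03733.

[8]. C.J. Fewster and L.W. Osterbrink, arXiv:0708.2450; J.R. Fliss, B. Freivogel, E.-A. Kontou and D. Pardo Santos, arXiv:2309.10848.

[9]. J.-L. Joly and J. Rauch, Trans. Amer. Math. Soc. **330**, 599 (1992); P. Donnat, J.-L. Joly, G. Métivier and J. Rauch, *Diffractive nonlinear geometric optics*, Séminaire É.D.P., École Polytechnique (1995–96), exp. 17; A. Sá Barreto and P. Stefanov, arXiv:2107.08513.

[10]. G.A. Burnett, J. Math. Phys. **30**, 90 (1989); C. Huneau and J. Luk, arXiv:1706.09501; A. Touati, arXiv:2402.17530.

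[11]. J. Nash, Ann. Math. **60**, 383 (1954); T. Buckmaster and V. Vicol, Ann. Math. **189**, 101 (2019).

[12]. A.N. Bernal and M. Sánchez, Commun. Math. Phys. **257**, 43 (2005).

[13]. This is the standard argument of K. Jörgens, Math. Z. **77**, 295 (1961). On a finite time interval the solution stays in a compact set. For $\lambda>0$, Gronwall's lemma bounds the positive energy with density $\frac12[(\partial_n\Phi)^2+|D\Phi|^2+\Phi^2]+\frac\lambda8\Phi^4$, where $n$ is the unit normal to the slices. This bounds the $H^1$ norm. The estimate $\|\Phi^3\|_{H^1}\le C\|\Phi\|_{H^1}^2\|\Phi\|_{H^2}$ then bounds the $H^2$ norm, and with it $\sup|\Phi|$. A bounded smooth solution can be continued.

[14]. The mass in [4] lacks the term $-36\xi^2H^2$ that comes from completing the square in (3). The energy density in Eq. (3) of [4] also contains $-2\xi\Phi\ddot\Phi$. When $\ddot\Phi$ is eliminated with the interacting field equation, this term cancels the apparent shift of $\lambda$.

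[15]. Where $w=0$ we have $\dot w=0$, so $\ddot w=0$ almost everywhere on that set, and it contributes nothing to (8). The same remark applies to (4).

[16]. For energy inequalities, Moser's inequality and the continuation of bounded solutions, see L. Hörmander, *Lectures on Nonlinear Hyperbolic Differential Equations* (Springer, 1997), Chap. 6. Borel's lemma states that any sequence of smooth functions on a hypersurface is, near a compact subset of it, the sequence of normal derivatives of a smooth function. See L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Theorem 1.2.6.
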